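\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\allowdisplaybreaks
\def\R{\mathbb R}\def\E{\mathbb E}\def\W{\mathbb W}
\def\d{{\rm d}}\def\e{{\rm e}}\def\nn{\nabla}\def\pp{\partial}
\def\la{\lambda}\def\vv{\varepsilon}\def\vp{\varphi}
\def\<{\langle}\def\>{\rangle}\def\cR{\mathcal R}\def\cE{\mathcal E}

\title{\bf Second-Order Limit Theorems in Wasserstein Distance for Empirical Measures of Diffusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a $d$-dimensional compact connected Riemannian manifold whose boundary is empty or smooth, but not necessarily convex. Let $\mu_t$ be the empirical measure of the (reflecting) diffusion generated by $L=\Delta+\nn V$, with invariant probability measure $\mu=\e^V\d x$, and let $\{\la_i\}$ be the positive eigenvalues of $-L$. We find the next term in the Wang--Zhu formula $t\E^x[\W_2(\mu_t,\mu)^2]\to\sum_i2\la_i^{-2}$ in every dimension where the limit is finite. It is of order $1/t$ for $d\le2$, while for $d=3$,
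$$t\E^x[\W_2(\mu_t,\mu)^2]=\sum_{i=1}^\infty\frac2{\la_i^2}-\frac{1+o(1)}{64\pi^2}\,\frac{\log t}t\int_M\e^{-V}\d y .$$
For $d=4$ we prove that $t\E^x[\W_2(\mu_t,\mu)^2]-\sum_{\la_i\le t}2\la_i^{-2}$ converges to $\int_M(c_*+\frac V{8\pi^2})\d y$, where $c_*$ is a universal constant. All limits are uniform in the starting point $x$.
\end{abstract}

\section{Introduction and main results}

Let $M$ be a compact connected Riemannian manifold of dimension $d$, with distance $\rho$ and with empty or smooth boundary $\pp M$. Fix $V\in C^2(M)$ for which $\mu(\d x):=\e^{V(x)}\d x$ has mass one. We denote by $X_t$ the diffusion with generator $L:=\Delta+\nn V$, reflected on $\pp M$, by $P_t$ its semigroup, and by $\E^x$ the expectation for $X_0=x$. Let $\la_1\le\la_2\le\cdots$ be the positive (Neumann) eigenvalues of $-L$, with eigenfunctions $\phi_i$ orthonormal in $L^2(\mu)$. We study the quadratic Wasserstein distance $\W_2$ between $\mu$ and
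$$\mu_t:=\frac1t\int_0^t\delta_{X_s}\d s .$$

Wang and Zhu \cite[Theorem 1.1]{WZ} proved that, when $\pp M$ is empty or convex,
\begin{equation}\label{WZ}
\lim_{t\to\infty}t\E^x[\W_2(\mu_t,\mu)^2]=\sum_{i=1}^\infty\frac2{\la_i^2}\quad\text{uniformly in }x\in M .
\end{equation}
The series converges exactly when $d\le3$. For a non-convex boundary their lower bound loses a constant factor. Versions for non-symmetric diffusions and for $L^q$-convergence were obtained later, see \cite{WWZ} and the survey \cite{Ws}. These limit theorems also assume convexity, and they give no rate. Our first result identifies the leading error in \eqref{WZ}, with no convexity assumption.

\begin{thm}\label{T1} The following limits hold uniformly in $x\in M$.
\begin{enumerate}
\item[$(1)$] If $d\le2$, then, with the finite constant $\Theta=\Theta(M,V)$ given by \eqref{Theta},
$$\lim_{t\to\infty}t\bigg\{t\E^x[\W_2(\mu_t,\mu)^2]-\sum_{i=1}^\infty\frac2{\la_i^2}\bigg\}=\Theta+\sum_{i=1}^\infty\frac{\phi_i(x)^2}{2\la_i^3}.$$
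\item[$(2)$] If $d=3$, then
$$\lim_{t\to\infty}\frac t{\log t}\bigg\{t\E^x[\W_2(\mu_t,\mu)^2]-\sum_{i=1}^\infty\frac2{\la_i^2}\bigg\}=-\frac1{64\pi^2}\int_M\e^{-V(y)}\d y .$$
\end{enumerate}
\end{thm}

Thus the rate in \eqref{WZ} is exactly $t^{-1}\log t$ on every three-dimensional manifold. For $d\le2$ the rate $t^{-1}$ cannot be improved: the limit in (1) is a non-constant function of $x$ on $[0,1]$ and on $[0,1]\times(\R/\mathbb Z)$ with $V=0$.

For $d=4$ and $\pp M=\emptyset$, Trevisan, Wang and Zhu \cite{TWZ} showed that
$$t\E^x[\W_2(\mu_t,\mu)^2]=\frac{{\rm vol}(M)}{8\pi^2}\log t+O\big(\sqrt{\log t\,\log\log t}\big).$$
The next result determines the left side up to $o(1)$, and allows a boundary.

\begin{thm}\label{T2} There is a universal constant $c_*\in\R$ such that for every $(M,V)$ with $d=4$, uniformly in $x\in M$,
$$\lim_{t\to\infty}\bigg\{t\E^x[\W_2(\mu_t,\mu)^2]-\sum_{\la_i\le t}\frac2{\la_i^2}\bigg\}=\int_M\Big(c_*+\frac{V(y)}{8\pi^2}\Big)\d y .$$
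\end{thm}

The constant $c_*$ is characterized in Section 5 by a stationary transport problem on $\R^4$; we do not compute it. We do not treat $d\ge5$, for which see \cite{MT}.

Theorem \ref{T2} is the counterpart for diffusions of the predictions in \cite{CLPS,BCC} on two-dimensional random matching; see \cite{GHO} for a bound with a double logarithmic error in that problem. The logarithm in Theorem \ref{T1}(2) has a different origin. It is absent from the linearized problem used in \cite{AST,WZ}, and comes from the cubic and quartic terms of the transport cost, to which every length scale between $1/t$ and $1$ contributes equally.

As in \cite{AST,AG,WZ}, we start from a regularized solution of the Poisson equation. We truncate it scale by scale so that its Hessian is surely small. Then $\W_2(\mu_t,\mu)^2$ is, up to a small error, the value of this potential in the dual problem plus a residual transport cost. This last step is a Riemannian form of the two-sided stability bound in \cite{MBNW}.

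Section 2 contains the probabilistic estimates and Section 3 the expansion of the distance. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5.

\section{Estimates for modified empirical measures}

From now on $d\le4$ and $t\ge2$. Constants in $\lesssim$ and $O(\cdot)$ depend only on $(M,V)$ and on fixed exponents. For a random variable $U$ we write
$$U\preceq a\quad\text{if}\quad(\E^x|U|^q)^{1/q}\le C_q\,a\ \text{ for all }q<\infty\text{ and }x\in M .$$
For a random field this is meant at each point, with uniform constants. Such bounds may be multiplied and integrated, by the H\"older and Minkowski inequalities.

Let $N$ be the inward unit normal and $C_N^2:=\{f\in C^2(M):Nf|_{\pp M}=0\}$, a dense subspace of $H^1(\mu)$. For a signed measure $\nu$ of mass zero, put
$$\|\nu\|_{-1}:=\sup\{\nu(f):\ f\in C^2_N,\ \mu(|\nn f|^2)\le1\}.$$
We fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

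The heat kernel $p_s$ with respect to $\mu$ has the following standard properties, which come from the Gaussian upper bound, the spectral gap and the parabolic Schauder estimates (see \cite{W14,LSU}). For $j=0,1,2$,
\begin{equation}\label{HK}
\begin{split}
&|\nn_y^jp_s(y,z)|\lesssim s^{-\frac{d+j}2}\e^{-c\rho(y,z)^2/s},\quad s\le1,\\
&|\nn_y^j(p_s(y,z)-1)|\lesssim\e^{-\la_1s},\quad s\ge1.
\end{split}
\end{equation}
At an interior point $z$, as $\ell\to0$, locally uniformly and with two derivatives in $y$,
\begin{equation}\label{HK2}
\ell^d\e^{V(z)}p_{\ell^2s}(\exp_z\ell y,\exp_z\ell y')\to{\sf p}_s(y-y'):=(4\pi s)^{-d/2}\e^{-|y-y'|^2/(4s)}.
\end{equation}
By \eqref{HK}, every finite measure $\nu$ satisfies
\begin{equation}\label{heat}\W_2(\nu,\nu P_s)^2\lesssim s\,\nu(M).\end{equation}

We write the modified empirical measure as $\mu_{t,s}:=\mu_tP_s=(1+g_s)\mu$, and set
$$\psi_s:=-\int_s^\infty g_\tau\d\tau,\qquad\text{so that }\ \psi_s\in C_N^2,\quad L\psi_s=\pp_s\psi_s=g_s .$$
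Let $\beta:=d-2$ if $d\ge3$ and $\beta:=1/100$ if $d\le2$, and put
$$\ell_s:=\sqrt{s\wedge1},\qquad\vv_s:=(t\,\ell_s^\beta\,\e^{\la_1s})^{-1/2}.$$
We only consider $s$ with $\vv_s\lesssim1$. We often use that $\int_s^\infty\ell_\tau^{-2}\vv_\tau^a\d\tau\lesssim\vv_s^a$ for $a>0$.

\subsection{Moments}

Let $G:=\int_0^\infty(P_s-\mu)\d s$ and $\|f\|_*:=\sup_y\mu(\rho(y,\cdot)^{-\beta}|f|)$. Summing over permutations $\sigma$, define
\begin{align*}
\kappa(f_1,\dots,f_m)&:=\sum_\sigma\mu\big(f_{\sigma1}G(f_{\sigma2}\cdots Gf_{\sigma m})\big),\\
\kappa^x(f_1,\dots,f_m)&:=\sum_\sigma G\big(f_{\sigma1}G(f_{\sigma2}\cdots Gf_{\sigma m})\big)(x),
\end{align*}
with $\kappa^x:=1$ for $m=0$. We write $f_B=(f_i)_{i\in B}$. The following is a form of Kac's moment formula.

\begin{lem}\label{Kac} For bounded $f_1,\dots,f_n$ with $\mu(f_i)=0$,
$$\E^x\prod_{i=1}^n\mu_t(f_i)=\sum t^{k-n}\Big\{\kappa^x(f_{B_0})\prod_{j=1}^k\kappa(f_{B_j})+O(b/t)\Big\}.$$
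The sum runs over sets $B_0\subset\{1,\dots,n\}$ and partitions $\{B_1,\dots,B_k\}$ of the complement into blocks of size at least two. Here $b=\prod_{i\in J}\|f_i\|_{L^1(\mu)}\prod_{i\notin J}\|f_i\|_*$, where $J$ is any set consisting of one index from each of $B_1,\dots,B_k$. The product in braces is $O(b)$.
\end{lem}

\begin{proof} By the Markov property, $t^n$ times the left side equals
$$\sum_\sigma\int_{s_1+\dots+s_n\le t}P_{s_1}\big(f_{\sigma1}P_{s_2}(f_{\sigma2}\cdots P_{s_n}f_{\sigma n})\big)(x)\,\d s_1\cdots\d s_n .$$
Insert $P_s=\mu+(P_s-\mu)$ and expand. Choosing $\mu$ at $k$ places cuts the integrand into an initial string $B_0$ and $k$ further strings. A further string of length one contributes $\mu(f_i)=0$. The $k$ chosen time variables integrate to $1_{\{S\le t\}}(t-S)^k/k!$, where $S$ is the sum of the others. This is $t^k(1+O(S/t))/k!$, and $k!$ is the number of orderings of the blocks. Finally, \eqref{HK} gives $\int_0^\infty(1+s)|p_s-1|\d s\lesssim\rho^{-\beta}$. Integrating the space variables of each string from its free ends towards $x$, or towards the index in $J$, gives the bound $b$.
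\end{proof}

Call a component of $\ell_s^j\nn^jg_s(y)$, $j\le2$, an \emph{$s$-variable}. By \eqref{HK} it has the form $\mu_t(f)$ with $\mu(f)=0$, $\|f\|_{L^1(\mu)}\lesssim1$ and $\|f\|_*\lesssim t\vv_s^2$. In Lemma \ref{Kac} we have $k\le n/2$, and we may put in $J$ the smallest scale of each block. Hence $s_i$-variables $U_i$ satisfy
\begin{equation}\label{mom}
U_i\preceq\vv_{s_i},\qquad|\E^x[U_1U_2U_3]|\lesssim\vv_{s_1\wedge s_2\wedge s_3}\,\vv_{s_1}\vv_{s_2}\vv_{s_3}.
\end{equation}

For $d\ge3$, let $\kappa_0$ be defined on $\R^d$ like $\kappa$, with Lebesgue measure and $(-\Delta)^{-1}$ in place of $\mu$ and $G$.

\begin{lem}\label{loc} Let $d\ge3$ and let $z$ be an interior point. Let $t\to\infty$ and $\ell\to0$ with $\theta:=t\e^{V(z)}\ell^{d-2}\ge1$, and let the starting point $x$ stay away from $z$. Suppose that $|f_i|\le C\ell^{-d}\e^{-\rho(z,\cdot)^2/(C\ell^2)}$ and $\ell^d\e^{V(z)}f_i(\exp_z\ell\,\cdot)\to F_i$ pointwise. Then
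$$\E^x\prod_{i=1}^n(\mu_t-\mu)(f_i)=\sum\theta^{k-n}\prod_{j=1}^k\kappa_0(F_{B_j})+o(\theta^{-\lceil n/2\rceil}),$$
where the sum runs over partitions of $\{1,\dots,n\}$ without singletons.
\end{lem}

\begin{proof} Apply Lemma \ref{Kac} to $f_i-\mu(f_i)$. As $\|f_i\|_*=O(\ell^{2-d})$, a term with $k$ blocks is $O(\theta^{k-n})$. If $B_0\ne\emptyset$, one factor $\ell^{2-d}$ improves to $O(1)$, because $x$ stays away from $z$. The same gain occurs when some $f_i$ is replaced by the constant $\mu(f_i)$; take $i\notin J$. By \eqref{HK} and \eqref{HK2}, the rescaled kernel $\ell^{d-2}\e^{V(z)}G$ converges off the diagonal to the Green function of $\R^d$. Dominated convergence finishes the proof.
\end{proof}

\subsection{Truncation}

\begin{lem}\label{trunc} There are random functions $h_s\in C_N^2$, continuous in $s$, such that for $j\le2$, $n\ge1$ and $\alpha>0$,
\begin{align}
&\|h_s\|_{C^2}\lesssim\ell_s^{-2}\vv_s^{1/2}\quad\text{surely},\label{t1}\\
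&\ell_s^j|\nn^j(h_s-g_s)|\preceq\vv_s^n,\qquad\mu_t(|h_s-g_s|)\preceq\vv_s^n,\label{t2}\\
&\|g_s\|_{C^j}+\|h_s\|_{C^j}\preceq\ell_s^{-j-\alpha}\vv_s.\label{t3}
\end{align}
\end{lem}

\begin{proof} Write $\ell=\ell_s$ and define
$$Y(y):=\ell^{-d}\int_M\e^{-\rho(y,z)/\ell}g_{s-\ell^2/2}(z)^2\mu(\d z),\qquad h_s:=\chi(P_{\ell^2}Y/\vv_s)\,g_s .$$
Both factors of $h_s$ belong to $C_N^2$. We have $Y\preceq\vv_s^2$ and $Y(y')\le\e^{\rho(y,y')/\ell}Y(y)$. The latter and \eqref{HK} give, for $a>0$,
$$P_{\ell^2}(Y^a)\asymp Y^a,\qquad\ell^j|\nn^jP_{\ell^2}Y|\lesssim Y,\qquad\|Y\|_\infty^a\lesssim\ell^{-d}\mu(Y^a).$$
Since $g_s=P_{\ell^2/2}g_{s-\ell^2/2}$, the Cauchy--Schwarz inequality gives $\ell^j|\nn^jg_s|\lesssim Y^{1/2}$. Therefore
$$\ell^j|\nn^jh_s|\lesssim(Y\wedge\vv_s)^{1/2},\qquad\ell^j|\nn^j(h_s-g_s)|\lesssim Y^{1/2}1_{\{Y\ge c\vv_s\}}\lesssim F:=Y^{1/2}(Y/\vv_s)^n .$$
This proves \eqref{t1}. It also proves \eqref{t2}, since $F\preceq\vv_s^{n}$ and $\mu_t(F)\lesssim\mu_t(P_{\ell^2}F)=\mu((1+g_{\ell^2})F)$. The bound on $\|Y\|_\infty$ with large $a$ gives \eqref{t3}.
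\end{proof}

\subsection{The quadratic term}

Put $A(\vp):=-2(\mu_t-\mu)(\vp)-\mu(|\nn\vp|^2)$ and
$$S(r):=\sum_i\frac{2m_i}{\la_i^2},\qquad m_i:=2\e^{-r\la_i}-\e^{-2r\la_i}=1-(1-\e^{-r\la_i})^2 .$$
If $d\le3$, then $\la_i\gtrsim i^{2/3}$, and hence
\begin{equation}\label{Sr}0\le\sum_i2\la_i^{-2}-S(r)\lesssim\sum_i r^2\wedge i^{-4/3}\lesssim\sqrt r .\end{equation}

\begin{lem}\label{quad} For $r\le1/2$, the quantity $t^2\E^xA(\psi_r)-tS(r)$ is $O(1)$ if $d\le3$, and $O(\log r^{-1})$ if $d=4$. If $d\le3$, it converges uniformly in $x$, as $t\to\infty$ and $r\to0$, to
$$\sum_i2\la_i^{-2}G(\phi_i^2)(x)-\sum_i2\la_i^{-3}.$$
\end{lem}

\begin{proof} We have $A(\psi_r)=\sum_im_i\la_i^{-1}\mu_t(\phi_i)^2$. As in \cite{WZ}, the Markov property gives
$$t^2\E^xA(\psi_r)=\int_0^tP_s(U_0-U_{t-s})(x)\d s,\qquad U_\tau:=\sum_i\frac{2m_i}{\la_i^2}\e^{-\la_i\tau}\phi_i^2 .$$
Here $\mu(U_0)=S(r)$, $0\le U_\tau\le\e^{-\la_1\tau}U_0$, and $U_0(y)\le4\int_0^\infty s(p_{s+r}(y,y)-1)\d s$. So the bounds follow from \eqref{HK}. For $d\le3$, the series $\sum_i\la_i^{-2}\phi_i(y)^2=\int_0^\infty s(p_s(y,y)-1)\d s$ converges uniformly by Dini's theorem, which gives the limit.
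\end{proof}

\section{Expansion of the Wasserstein distance}

\subsection{Some lemmas}

The results of this subsection are deterministic.

\begin{lem}\label{H-1} Let $\nu_i=f_i\mu$, $i=0,1$, be probability measures. Then
\begin{equation}\label{Pey}\W_2(\nu_0,\nu_1)\le2(\inf f_1)^{-1/2}\|\nu_0-\nu_1\|_{-1}.\end{equation}
If $|f_0-1|\vee|f_1-1|\le\eta$, then $\W_2(\nu_0,\nu_1)=(1+o(1))\|\nu_0-\nu_1\|_{-1}$, uniformly as $\eta\to0$.
\end{lem}

\begin{proof} The upper bounds are known, see \cite{Pe,AST,WZ}. They follow from the Benamou--Brenier inequality along $f_0+\tau^2(f_1-f_0)$ and $f_0+\tau(f_1-f_0)$ respectively.

For the lower bound we may assume that the metric is a product near $\pp M$. Indeed, such metrics approximate the given one uniformly, which changes both sides by factors close to one. Then $M$ is isometrically embedded in its smooth double.

Let $(x,y)$ be in the support of the optimal coupling, and let $z\in M$ be a midpoint. Since $\W_2(\nu_0,\nu_1)^2\lesssim\eta$, the support contains a pair within $o(1)$ of $(z,z)$. Cyclical monotonicity gives $\rho(x,y)^2\le\frac12\rho(x,y)^2+o(1)$. So all transport geodesics have length $o(1)$, and they stay in $M$.

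By \cite[Lemma 6.1]{CMS}, the Jacobians of the displacement interpolation $\nu_\tau$ satisfy $J_\tau^{1/d}\ge(1-o(1))(1-\tau+\tau J_1^{1/d})$, where $o(1)$ is the volume distortion along these geodesics. Hence $\nu_\tau\le(1+o(1))\mu$. We conclude from
$$|(\nu_1-\nu_0)(f)|\le\W_2(\nu_0,\nu_1)\int_0^1\nu_\tau(|\nn f|^2)^{1/2}\d\tau.\qedhere$$
\end{proof}

Extend the metric smoothly, and $V$ in $C^2$, to the double $\tilde M$ of $M$, and let $\tilde\rho$ be the resulting distance. Functions on $M$ are extended by a fixed linear operator bounded on $C^1$ and on $C^2$. Let $\widehat\exp$ be the exponential map of an auxiliary metric on $\tilde M$ which is a product near $\pp M$. Its short geodesics between points of $M$ stay in $M$, and have bounded curvature for the original metric. Thus
\begin{equation}\label{dist}\tilde\rho\le\rho\le\tilde\rho+C\tilde\rho^{\,3}\quad\text{on }M\times M .\end{equation}

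Let $\vp\in C_N^2$ satisfy $\|\vp\|_{C^1}\le\delta$ and $\|\vp\|_{C^2}\le\eta$, where $0<\delta\le\eta\le\eta_0$ and $\eta_0$ is a small constant. Write $u=\nn\vp$, $H=\nn^2\vp$, and let $\rho_\pp$ be the distance to $\pp M$. Define
$$T_\vp(x):=\exp_xu,\qquad\hat T_\vp(x):=\exp_x\Big(u+\chi\big(\rho_\pp(x)/\delta\big)\big(\exp_x^{-1}\widehat\exp_xu-u\big)\Big).$$
Both maps are $O(\eta)$-close to the identity in $C^1$, so they are diffeomorphisms of $\tilde M$. They agree outside $\{\rho_\pp\le2\delta\}$. On this set they differ by $O(\delta^2)$, and their differentials by $O(\delta)$. As $u$ is tangent to $\pp M$, the map $\hat T_\vp$ preserves $\pp M$, and hence $M$. So
$$\mu_\vp:=(\hat T_\vp^{-1})_\#\mu$$
is a probability measure on $M$ with density $1+O(\eta)$ with respect to $\mu$. If $\pp M=\emptyset$, we take $\tilde M=M$ and $\hat T_\vp=T_\vp$. Finally, let
$$\vp^c(y):=\min_{x\in\tilde M}\Big\{\vp(x)+\frac12\tilde\rho(x,y)^2\Big\},\qquad\cE(\vp):=\int_M\vp^c\d\mu .$$
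A minimizer lies within $O(\delta)$ of $y$, so by the first order condition it equals $T_\vp^{-1}y$.

\begin{lem}\label{split} For any probability measure $\nu$ on $M$, with $w:=\W_2(\nu,\mu_\vp)$,
$$\W_2(\nu,\mu)^2=2\cE(\vp)-2\nu(\vp)+w^2+O\big(\eta^{1/2}(w^2+\delta^4)\big).$$
\end{lem}

\begin{proof} For $x,y\in M$ let $F:=\rho(x,y)^2+2\vp(x)-2\vp^c(y)$ and $D:=\rho(x,\hat T_\vp^{-1}y)$. Let $\iota:=1_{\{\rho_\pp(y)\le C\delta\}}$ for a large $C$. We claim that
\begin{equation}\label{FD}|F-D^2|\lesssim\eta^{1/2}D^2+\delta^{7/2}\iota .\end{equation}
If $D\ge\eta^{1/4}$, this holds because $|F-D^2|\lesssim\delta$.

Let $D<\eta^{1/4}$. The function $\tilde\rho(\cdot,y)^2+2\vp-2\vp^c(y)$ vanishes with its gradient at $T_\vp^{-1}y$, and has Hessian $2\,{\rm Id}+O(\eta^{1/2})$ within distance $O(\eta^{1/4})$ of $y$. So its value at $x$ is $(1+O(\eta^{1/2}))\tilde\rho(x,T_\vp^{-1}y)^2$. By \eqref{dist}, $\tilde\rho(x,T_\vp^{-1}y)=D+O(D^3+\delta^2\iota)$. Moreover, $\rho(x,y)=\tilde\rho(x,y)$ unless $\rho_\pp(y)\le\rho(x,y)$, and $\rho(x,y)\le D+O(\delta)$. Hence \eqref{dist} gives $\rho(x,y)^2-\tilde\rho(x,y)^2\lesssim D^4+\delta^4\iota$. Since $\delta^2D\le\delta^{1/2}D^2+\delta^{7/2}$, the claim follows.

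The map $(x,y)\mapsto(x,\hat T_\vp^{-1}y)$ induces a bijection from couplings of $(\nu,\mu)$ to couplings of $(\nu,\mu_\vp)$. Integrate \eqref{FD}, use $\mu(\iota)\lesssim\delta$, and minimize over couplings.
\end{proof}

The cubic part of $\cE$ is described by the form
\begin{equation}\label{Q}
Q(f_1,f_2,f_3):=\frac12\mu\big(\nn^2f_1(\nn f_2,\nn f_3)-Lf_1\<\nn f_2,\nn f_3\>\big).
\end{equation}
With $\Gamma(f,g)=\<\nn f,\nn g\>$, we have
$$2\nn^2f_1(\nn f_2,\nn f_3)=\Gamma(f_2,\Gamma(f_1,f_3))+\Gamma(f_3,\Gamma(f_1,f_2))-\Gamma(f_1,\Gamma(f_2,f_3)).$$
Integration by parts then gives $Q=-\frac14\sum_{\rm cyclic}\mu(Lf_1\,\Gamma(f_2,f_3))$ on $C_N^2$. So $Q$ is symmetric, and \emph{the two derivatives in \eqref{Q} may be put on the smoothest of the three functions}.

Let ${\rm Ric}_V={\rm Ric}-\nn^2V$, let $\mathbb I(u,u)=-\<u,\nn_uN\>$, and let $\mu_\pp$ be $\e^V$ times the area measure of $\pp M$. Bochner's formula and the identity $H(u,N)=\mathbb I(u,u)$ on $\pp M$ give Reilly's formula \cite{Re}: for $f\in C^1(M)$,
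\begin{equation}\label{Rei}
Q(\vp,\vp,f)=\cR_\vp(f),\qquad\cR_\vp:=\frac12\big\{(L\vp)^2-|H|^2-{\rm Ric}_V(u,u)\big\}\mu-\frac12\mathbb I(u,u)\mu_\pp .
\end{equation}
Identities whose derivation involves third derivatives extend to $\vp\in C^2$ by approximation. We denote by $\sigma_k(H)$ the $k$-th elementary symmetric function of the eigenvalues of $H$.

\begin{lem}\label{exp} Uniformly in $\vp$ as above,
\begin{align}
&\cE(\vp)=\mu(\vp)-\frac12\mu(|u|^2)+\frac13Q(\vp,\vp,\vp)-\frac16\cR_\vp(|u|^2)+O(\eta^5)+o(\delta^4),\label{e1}\\
&\|\mu_\vp-(1+L\vp)\mu-\cR_\vp\|_{-1}\lesssim\eta^{5/2}.\label{e2}
\end{align}
For $f,h\in C_N^2$, and with $\delta$ kept fixed in the definition of $\hat T$,
\begin{align}
&\begin{aligned}\frac{\d}{\d\tau}\Big|_{0}\cE(\vp+\tau h)={}&\mu(h)+\mu(hL\vp)+\cR_\vp(h)+\sum_{k=3}^d\mu(h\sigma_k(H))\\
&+O\big(\delta^3\|h\|_{C^1}+\delta\|\vp\|_{C^2}^2\|h\|_\infty\big),\end{aligned}\label{e3}\\
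&\frac{\d}{\d\tau}\Big|_{0}\mu_{\vp+\tau h}(f)=\mu(fLh)+2Q(\vp,h,f)+O\big(\mu((\delta+|H|^2)|\nn h||\nn f|)\big).\label{e4}
\end{align}
\end{lem}

\begin{proof} (a) The derivative of $\tau^{-1}(\tau\vp)^c$ in $\tau$ is $-\frac12|u|^2\circ T_{\tau\vp}^{-1}$. So, with $J_\tau$ the Jacobian of $T_{\tau\vp}$ with respect to $\e^V\d x$,
$$\cE(\vp)-\mu(\vp)=-\frac12\int_0^1\d\tau\int_{T_{\tau\vp}^{-1}M}|u|^2J_\tau\,\e^V\d x .$$
The Jacobi equation gives $\log J_\tau=\tau L\vp-\frac{\tau^2}2(|H|^2+{\rm Ric}_V(u,u))+O(\eta^3)+o(\delta^2)$. For $x\in\pp M$, the signed distance of $T_{\tau\vp}x$ to $\pp M$, positive inside $M$, is $-\frac{\tau^2}2\mathbb I(u,u)+O(\delta^3)$. So $T_{\tau\vp}^{-1}M$ is bounded by a graph over $\pp M$ of inward height $\frac{\tau^2}2\mathbb I(u,u)+O(\eta^3)$. The inner integral therefore equals
$$\mu(|u|^2)+\tau\mu(|u|^2L\vp)+\tau^2\cR_\vp(|u|^2)+O(\eta^5)+o(\delta^4).$$
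As $Q(\vp,\vp,\vp)=-\frac34\mu(|u|^2L\vp)$, we obtain \eqref{e1}.

(b) For a $C^1$ family of diffeomorphisms $\Phi_\tau$ with weighted Jacobians $J_\tau$,
\begin{equation}\label{flux}
\frac{\d}{\d\tau}\int_Mf\circ\Phi_\tau^{-1}\d\mu=-\int_{\Phi_\tau^{-1}M}\<\nn f,v_\tau\>\e^V\d x,\qquad v_\tau:=J_\tau(D\Phi_\tau)^{-1}\pp_\tau\Phi_\tau .
\end{equation}
In frames parallel along the geodesics, $DT_\vp={\rm Id}+H+O(\delta^2)$. Write ${\rm cof}({\rm Id}+\tau H)=\sum_k\tau^k{\sf N}_k$, so that ${\sf N}_0={\rm Id}$ and ${\sf N}_1=({\rm tr}H){\rm Id}-H$. For $\Phi_\tau=\hat T_{\vp+\tau h}$ we get $v_0=({\rm cof}({\rm Id}+H)+O(\delta))\nn h$, which proves \eqref{e4}.

For $\Phi_\tau=T_{\tau\vp}$ we get $v_\tau=(1+\tau\<\nn V,u\>)\,{\rm cof}({\rm Id}+\tau H)u+O(\delta^3)$. Thus
$$\int_0^1v_\tau\d\tau=u+\sum_{k=2}^{d+1}Z_k+O(\delta^3),\qquad Z_k:=\frac1k\big({\sf N}_{k-1}+\<\nn V,u\>{\sf N}_{k-2}\big)u ,$$
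and $-\mu(\<\nn f,Z_2\>)=\cR_\vp(f)$. For $\Phi_\tau=\hat T_{\tau\vp}$ the same holds, with an additional error $O(\delta^2)$ on a set of measure $O(\delta)$. This proves \eqref{e2}.

(c) The left side of \eqref{e3} equals $\int_Mh\circ T_\vp^{-1}\d\mu$. We compute it from \eqref{flux} with $\Phi_\tau=T_{\tau\vp}$. The set $T_{\tau\vp}^{-1}M$ differs from $M$ by a set of volume $O(\delta^2)$, so replacing it by $M$ costs $O(\delta^3\|h\|_{C^1})$. We have ${\rm tr}({\sf N}_{k-1}H)=k\sigma_k(H)$. In ${\rm div}\,{\sf N}_k$ the third derivatives of $\vp$ occur only antisymmetrized, so the Ricci identity gives $|{\rm div}\,{\sf N}_k|\lesssim|u||H|^{k-1}$. Hence, for $k\ge3$, both $Z_k$ and $\e^{-V}{\rm div}(\e^VZ_k)-\sigma_k(H)$ are $O(\delta\|\vp\|_{C^2}^2)$. Integration by parts yields \eqref{e3}.
\end{proof}

\subsection{Application to dimensions three and four}

Let $d\in\{3,4\}$. We take $K$ large, and then $t$ large depending on $K$. Implicit constants do not depend on $K$. Put
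$$r:=Kt^{-\frac2{d-2}},\qquad\vp_s:=-\int_s^\infty h_\tau\d\tau,\qquad\delta:=t^{-1/2}+\int_r^\infty\|h_s\|_{C^1}\d s .$$
Then $\vv_r\asymp K^{-(d-2)/4}$. By \eqref{t1}, the preceding lemmas apply surely to all $\vp_s$, $s\ge r$, with this $\delta$ and with $\eta=C\vv_r^{1/2}$. Note that $r\vv_r^4\asymp t^{-2}$ if $d=3$, and $r\vv_r^4\asymp(Kt)^{-1}$ if $d=4$.

\begin{prp}\label{red} Let $w:=\W_2(\mu_t,\mu_{\vp_r})$ and $\nu_r:=(1+L\vp_r)\mu$. Then
\begin{equation}\label{r1}
\begin{split}\E^x[\W_2(\mu_t,\mu)^2]={}&\frac{S(r)}t-2\sum_{k=2}^d\int_r^\infty\E^x\mu\big(g_s\sigma_k(\nn^2\psi_s)\big)\d s\\
&+\big(1+O(\vv_r^{1/4})\big)\E^x[w^2]+O(r\vv_r^4).\end{split}
\end{equation}
Moreover,
\begin{align}
&|\E^x[g_s\sigma_k(\nn^2\psi_s)]|\lesssim\vv_s^4\quad\text{on }M,\qquad k\ge2,\ s\ge r,\label{r2}\\
&\|\mu_{t,r}-\nu_r\|_{-1}+\|\mu_{\vp_r}-\nu_r-\cR_{\psi_r}\|_{-1}\preceq\sqrt r\,\vv_r^2.\label{r3}
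\end{align}
\end{prp}

\begin{proof} By \eqref{mom} and \eqref{t2}, for $j\le2$ and every $n$,
\begin{equation}\label{pt}|\nn^j\psi_s|+|\nn^j\vp_s|\preceq\vv_s,\qquad|\nn^j(\vp_s-\psi_s)|\preceq\ell_s^{2-j}\vv_s^n .\end{equation}
This gives \eqref{r2} for $k\ge3$. For $k=2$ it follows from the third moment bound in \eqref{mom}.

Let $\bar\delta:=t^{-1/2}$ if $d=3$ and $\bar\delta:=t^{-2/5}$ if $d=4$. For small $\alpha>0$, direct integration gives
\begin{equation}\label{int}
\int_r^\infty\ell_s^{-1-\alpha}\vv_s\d s\lesssim\bar\delta,\qquad\bar\delta^4+\bar\delta\int_r^\infty\ell_s^{-3\alpha}\vv_s^3\d s+\int_r^\infty\vv_s^5\d s\lesssim r\vv_r^4 .
\end{equation}
In particular $\delta\preceq\bar\delta$ by \eqref{t3}. Integrating \eqref{e3} along $s\mapsto\vp_s$, we obtain
\begin{align*}
2\cE(\vp_r)-2\mu_t(\vp_r)={}&A(\vp_r)-2\int_r^\infty\Big\{\cR_{\vp_s}(h_s)+\sum_{k=3}^d\mu\big(h_s\sigma_k(\nn^2\vp_s)\big)\Big\}\d s\\
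&+O\Big(\delta^4+\delta\int_r^\infty\|\vp_s\|_{C^2}^2\|h_s\|_\infty\d s\Big).
\end{align*}
The last line is $\preceq r\vv_r^4$ by \eqref{t3} and \eqref{int}. With $e=\vp_r-\psi_r$, \eqref{t2} and \eqref{pt} give
$$A(\vp_r)-A(\psi_r)=-2(\mu_t-\mu_{t,r})(e)-\mu(|\nn e|^2)\preceq r\vv_r^4 .$$
They also show that replacing $(\vp_s,h_s)$ by $(\psi_s,g_s)$ in the braces causes an error $\preceq\vv_s^5$.

By \eqref{Rei}, the difference $\cR_{\psi_s}(g_s)-\mu(g_s\sigma_2(\nn^2\psi_s))$ consists of integrals over $M$ and $\pp M$, with bounded deterministic coefficients, of products $g_s\cdot\nn\psi_s\cdot\nn^j\psi_s$, $j=1,2$. By \eqref{mom} its expectation is $O(\bar\delta\vv_s^3)$. Now \eqref{r1} follows from \eqref{int} and Lemmas \ref{quad} and \ref{split}.

The first term in \eqref{r3} equals $\mu(|\nn e|^2)^{1/2}$ and is covered by \eqref{pt}. For the second, integrate \eqref{e4} along $\vp_s$ and compare with
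\begin{equation}\label{Rint}\cR_{\psi_r}=-2\int_r^\infty Q(\psi_s,g_s,\cdot)\,\d s .\end{equation}
By \eqref{Q}, \eqref{t2} and \eqref{pt}, this term is $\preceq\int_r^\infty(\bar\delta+\vv_s^2)\ell_s^{-1}\vv_s\d s\lesssim\bar\delta^2+\sqrt r\,\vv_r^3\lesssim\sqrt r\,\vv_r^2$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{Proof of Theorem \ref{T1}(1)}

(a) No truncation is needed here. Take $r=t^{-3}$, $\vp=\psi_r$, $\delta=t^{-1/2}+\|\psi_r\|_{C^1}$ and $\eta=t^{-1/2}+\|\psi_r\|_{C^2}$. By \eqref{t3}, $\delta\preceq t^{-1/2}$ and $\eta\preceq t^{-1/2+\beta}$. So the event $\{\eta>\eta_0\}$ has probability $O(t^{-n})$ for every $n$, and may be ignored.

Abbreviate $g_{s_i},\ell_{s_i},\vv_{s_i}$ to $g_i,\ell_i,\vv_i$. Putting the two derivatives in \eqref{Q} on the largest scale and using \eqref{mom}, we get
\begin{equation}\label{d2a}
\|Q(g_1,g_2,\cdot)\|_{-1}\preceq\prod_{i=1}^2\vv_i\ell_i^{-3/2},\qquad|\E^xQ(g_1,g_2,g_3)|\lesssim t^{-1/2}\prod_{i=1}^3\vv_i\ell_i^{-4/3-\beta/2}.
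\end{equation}
The polarized form of \eqref{Rei} and the first bound in \eqref{d2a} give the two estimates in
\begin{equation}\label{d2b}
\begin{split}Q(g_1,g_2,\<\nn g_3,\nn g_4\>)&\preceq\min\big\{(\ell_1\ell_2)^{-2}(\ell_3\ell_4)^{-1},(\ell_1\ell_2)^{-3/2}(\ell_3\ell_4)^{-2}\big\}\prod_{i=1}^4\vv_i\\
&\le\prod_{i=1}^4\vv_i\ell_i^{-7/4}.\end{split}
\end{equation}
The final bounds in \eqref{d2a} and \eqref{d2b} are integrable over $s_i\in(0,\infty)$. In particular $\|\cR_{\psi_r}\|_{-1}\preceq t^{-1}$.

Since $\mu_{t,r}=(1+L\psi_r)\mu$, it follows from \eqref{heat}, \eqref{e2} and Lemma \ref{H-1} that
$$\W_2(\mu_t,\mu_{\psi_r})=(1+o(1))\|\cR_{\psi_r}\|_{-1}+O(\sqrt r+\eta^{5/2}),$$
where $o(1)$ is bounded and tends to zero with $\eta$. So Lemma \ref{split} and \eqref{e1} give, uniformly in $x$,
\begin{equation}\label{d2c}
\E^x[\W_2(\mu_t,\mu)^2]=\E^x\Big[A(\psi_r)+\frac23Q(\psi_r,\psi_r,\psi_r)+\mathcal F(\psi_r)\Big]+o(t^{-2}),
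\end{equation}
where $\mathcal F(\psi):=\|\cR_\psi\|_{-1}^2-\frac13\cR_\psi(|\nn\psi|^2)$.

(b) By \eqref{d2a} and \eqref{d2b}, replacing $r$ by a fixed $a\ge r$ in the last two terms changes $t^2$ times their expectation by an amount which tends to zero with $a$, uniformly in $t$ and $x$. So we may let first $t\to\infty$ and then $a\downarrow0$, and the second limit exists by the Cauchy criterion.

We have $\psi_a=-\sum_i\la_i^{-1}\e^{-a\la_i}\mu_t(\phi_i)\phi_i$, where $\|\phi_i\|_{C^2}$ grows polynomially. Hence Lemma \ref{Kac} may be applied term by term. For $n=4$ it gives
$$t^2\E^x\mathcal F(\psi_a)\to\E\mathcal F(\Psi_a),\qquad\Psi_a:=\sum_i\sqrt2\,\la_i^{-3/2}\e^{-a\la_i}\xi_i\phi_i,$$
with independent standard Gaussian variables $\xi_i$. For $n=3$, put $m_{ijk}:=\mu(\phi_i\phi_j\phi_k)$ and $\Lambda_{ijk}:=\la_i+\la_j+\la_k$. Then
$$t^2\E^x[\mu_t(\phi_i)\mu_t(\phi_j)\mu_t(\phi_k)]\to\frac{2m_{ijk}\Lambda_{ijk}}{\la_i\la_j\la_k}+\sum_{\rm cyclic}1_{\{i=j\}}\frac{2\phi_k(x)}{\la_i\la_k},$$
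and the symmetric expression for $Q$ gives
$$Q_{ijk}:=Q(\phi_i,\phi_j,\phi_k)=\frac{m_{ijk}}8\big\{\Lambda_{ijk}^2-2(\la_i^2+\la_j^2+\la_k^2)\big\}.$$
In particular $Q_{iik}=\frac18m_{iik}\la_k(4\la_i-\la_k)$. So the cyclic sum contributes to $\lim_{t\to\infty}\frac23t^2\E^xQ(\psi_a,\psi_a,\psi_a)$ the amount
$$-4\sum_{i,k}\e^{-a\Lambda_{iik}}\frac{Q_{iik}\phi_k(x)}{\la_i^3\la_k^2}=\sum_i\e^{-2a\la_i}P_a\Big\{\frac{\phi_i^2-1}{2\la_i^3}-\frac{2G(\phi_i^2)}{\la_i^2}\Big\}(x).$$
This converges uniformly as $a\downarrow0$, and the terms $G(\phi_i^2)$ cancel those in Lemma \ref{quad}. Together with \eqref{Sr} and \eqref{d2c}, this proves the assertion with
\begin{equation}\label{Theta}
\Theta:=-\frac52\sum_i\frac1{\la_i^3}+\lim_{a\downarrow0}\bigg\{\E\mathcal F(\Psi_a)-\frac43\sum_{i,j,k}\frac{m_{ijk}Q_{ijk}\Lambda_{ijk}}{(\la_i\la_j\la_k)^2}\e^{-a\Lambda_{ijk}}\bigg\}.
\end{equation}

\subsection{Proof of Theorem \ref{T1}(2)}

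By compactness it suffices to argue along a sequence $t\to\infty$ whose starting points converge to some $x_\infty$. We fix $K$ and use Proposition \ref{red}, where $r=Kt^{-2}$ and $\vv_s^4\asymp(st^2)^{-1}$ for $s\le1$.

The substitution $s=t^{-2\tau}$ and bounded convergence give the following principle. Suppose that $|F_t(s,z)|\lesssim(st^2)^{-1}$ for $s\in[r,1]$, and that $st^2F_t(s,z)\to c\,\e^{-2V(z)}$ whenever $s=t^{-2\tau}$, $\tau\in(0,1)$, and $z\ne x_\infty$ is an interior point. Then
\begin{equation}\label{ces}
\frac{t^2}{\log t}\int_r^1\d s\int_MF_t(s,z)\mu(\d z)\to2c\,\mathcal V,\qquad\mathcal V:=\int_M\e^{-V(y)}\d y .
\end{equation}
For such $s$ and $z$, Lemma \ref{loc} applies with $\ell=\sqrt s$ and $\theta^2=st^2\e^{2V(z)}\to\infty$.

In Fourier variables, $\kappa_0$ has density $2|k|^{-2}$ for two arguments, and
$$\frac{2(|k_1|^2+|k_2|^2+|k_3|^2)}{|k_1|^2|k_2|^2|k_3|^2},\qquad k_1+k_2+k_3=0,$$
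for three. Let $\vartheta$ be the angle between $k_1$ and $k_2$, and let $m(k_1,k_2)$ be a.e.\ positive and homogeneous of degree two. Use polar coordinates with $|k_2|=v|k_1|$, and note that $\int_0^\infty m\e^{-m}\d|k_1|/|k_1|=\frac12$. This gives
\begin{align*}
I_n&:=\iint\frac{m\e^{-m}\sin^n\vartheta}{|k_1|^2|k_2|^2|k_3|^2}\frac{\d k_1\d k_2}{(2\pi)^6}\\
&=\frac1{16\pi^4}\int_0^\pi\!\!\int_0^\infty\frac{\sin^{n+1}\vartheta\ \d v\,\d\vartheta}{1+2v\cos\vartheta+v^2}=\frac1{16\pi^4}\int_0^\pi\vartheta\sin^n\vartheta\,\d\vartheta .
\end{align*}
So $I_2=\frac1{64\pi^2}$ and $I_4=\frac3{256\pi^2}$, for every such $m$.

(a) \emph{The dual value.} Write $\nn^2\psi_s=-\int_1^\infty s\nn^2g_{as}\,\d a$. By \eqref{mom}, we may pass to the limit under these integrals in $st^2\E^x[g_s\sigma_k(\nn^2\psi_s)(z)]$: the dominating function is $a^{-5/4}$ in each variable, and the range $as>1$ is negligible. In the limit, $g_s$ and $\nn^2\psi_s$ have symbols $\e^{-|k|^2}$ and $|k|^{-2}(k\otimes k)\e^{-|k|^2}$.

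The polarization of $\sigma_2$ takes the value $\frac12\sin^2\vartheta$ on the projections onto $k_1$ and $k_2$. So Lemma \ref{loc} with $n=3$, and the choice $m=|k_1|^2+|k_2|^2+|k_3|^2$, give
$$st^2\E^x[g_s\sigma_2(\nn^2\psi_s)(z)]\to I_2\,\e^{-2V(z)}.$$
For $\sigma_3$ we have $n=4$, and only pairings survive. Each pairing joins two Hessians, whose symbols are then the same matrix of rank one. The polarized determinant vanishes on such arguments, so the limit is zero. By \eqref{r2} and \eqref{ces},
\begin{equation}\label{3a}
\frac{t^2}{\log t}\sum_{k=2}^3\int_r^\infty\E^x\mu\big(g_s\sigma_k(\nn^2\psi_s)\big)\d s\to2I_2\mathcal V .
\end{equation}

(b) \emph{The residual.} By the spectral theorem, $\|\cR_{\psi_r}\|_{-1}^2=2\int_0^\infty\mu(R_s^2)\d s$, where
$$R_s(z):=\cR_{\psi_r}(p_s(z,\cdot))=\int_r^\infty\!\!\int_r^\infty Q\big(g_{s_1},g_{s_2},p_s(z,\cdot)\big)\d s_1\d s_2 .$$
Let $s\le1$ and $b_s(z):=\mu_\pp(p_s(z,\cdot))$. If $s\le s_1\wedge s_2$ we use the polarized form of \eqref{Rei}. Otherwise we use \eqref{Q} with the two derivatives on the largest scale. In both cases
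\begin{equation}\label{3b}
Q\big(g_{s_1},g_{s_2},p_s(z,\cdot)\big)\preceq\prod_{i=1}^2\frac{\vv_{s_i}}{\ell_{s_i}(\ell_{s_i}\vee\ell_s)}+b_s(z)\prod_{i=1}^2\frac{\vv_{s_i}}{\ell_{s_i}} .
\end{equation}
Hence $R_s(z)\preceq\vv_{s\vee r}^2+t^{-1}b_s(z)$. Here $b_s\lesssim s^{-1/2}$, $\mu(b_s)\lesssim1$, and $b_s(z)\to0$ as $s\to0$ at interior points. Thus $st^2\E^x[R_s(z)^2]\lesssim1$ on $[r,1]$, and the range $s\le r$ contributes $O(t^{-2})$ to $\E^x\|\cR_{\psi_r}\|_{-1}^2$. So does the range $s\ge1$, by the spectral gap.

Now let $s,z$ be as in \eqref{ces}, and put $s_i=a_is$. By \eqref{3b}, we may take the limit of $st^2\E^x[R_s(z)^2]$ under the integrals over the $a_i$. The dominating function is $a^{-3/4}\wedge a^{-5/4}$ in each variable, and the range $s_i>1$ and the term with $b_s$ are negligible. For fixed $a_1,a_2$, \eqref{Rei} shows that
$$s^2Q\big(g_{s_1},g_{s_2},p_s(z,\cdot)\big)-\int_Mp_s(z,\cdot)\,\sigma_2(s\nn^2g_{s_1},s\nn^2g_{s_2})\,\d\mu$$
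is $o(\vv_s^2)$ in mean square, where $\sigma_2$ is polarized. Apply Lemma \ref{loc} with $n=4$. The pairing inside each factor $\sigma_2$ vanishes, as $\sin\vartheta=0$ there. After integration over $a_i\in(0,\infty)$, the other two pairings give
$$\theta^2\E^x[R_s(z)^2]\to2\iint\Big(\frac{\sin^2\vartheta}2\Big)^2\frac{4\,\e^{-2|k_3|^2}}{|k_1|^2|k_2|^2}\frac{\d k_1\d k_2}{(2\pi)^6}=I_4,$$
by the choice $m=2|k_3|^2$. Therefore \eqref{ces} yields
\begin{equation}\label{3c}\frac{t^2}{\log t}\E^x\|\cR_{\psi_r}\|_{-1}^2\to4I_4\mathcal V .\end{equation}

(c) The densities of $\nu_r$ and $\mu_{\vp_r}$ are $1+O(K^{-1/8})$. By \eqref{heat}, \eqref{Pey} and \eqref{r3}, we have $\W_2(\mu_t,\nu_r)\preceq\sqrt K/t$. So Lemma \ref{H-1}, \eqref{r3} and \eqref{3c} give
$$\lim_{K\to\infty}\limsup_{t\to\infty}\Big|\frac{t^2}{\log t}\E^x[w^2]-4I_4\mathcal V\Big|=0 .$$
Insert this, \eqref{Sr} and \eqref{3a} into \eqref{r1}, and let $t\to\infty$ and then $K\to\infty$. The limit in Theorem \ref{T1}(2) exists and equals $4(I_4-I_2)\mathcal V=-\mathcal V/(64\pi^2)$. \qed

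\section{Proof of Theorem \ref{T2}}

Let $d=4$. Again we argue along a sequence $t\to\infty$ whose starting points converge to $x_\infty$. For an interior point $z\ne x_\infty$, let $\ell(z):=(t\e^{V(z)})^{-1/2}$. Let $\xi_{t,z}$ be the image of $t^2\e^{V(z)}\mu_t$, restricted to a small fixed ball around $z$, under $\ell(z)^{-1}\exp_z^{-1}$.

By Lemma \ref{loc} with $\theta=1$, for $F\in C_c(\R^4)$ the moments of $\xi_{t,z}(F)$ converge to those with mean $\int F$ and $n$-th cumulant $\kappa_0(F,\dots,F)=O(n!\,C_F^n)$. So $\xi_{t,z}$ converges in law, for the vague topology, to a random measure $\xi$ on $\R^4$. Its law does not depend on $(M,V,z)$, is invariant under isometries, and has finite small exponential moments. In particular, polynomials in the variables $\xi(F)$ are dense in $L^2$. Mixed cumulants of distant test functions tend to zero, so $\xi$ is mixing under translations. (It is the occupation measure of Brownian interlacements considered in \cite{MT}, but we do not need this.)

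For $b>0$, call a random measure $\pi$ on $\R^4\times\R^4$ \emph{$b$-admissible} if its law is invariant under diagonal translations and its pair of marginals is distributed as $(\xi,\xi*{\sf p}_b)$. In the spirit of \cite{HS}, set
$$\gamma(b):=\inf_\pi\E\int_{\R^4\times[0,1]^4}|x-y|^2\pi(\d x,\d y).$$
The coupling $\pi^0(\d x,\d y):=\xi(\d x){\sf p}_b(x-y)\d y$ shows that $\gamma(b)\le8b$. Gluing with Gaussian couplings gives $|\sqrt{\gamma(b)}-\sqrt{\gamma(b')}|\le\sqrt{8|b-b'|}$, so $\gamma$ is continuous.

Fix a radial $0\le\omega\in C_c^\infty(B_1)$ with $\int\omega=1$, where $B_R\subset\R^4$ is the centered ball of radius $R$. Let $\omega_R:=\omega(\cdot/R)$, and let ${\sf m}_R$ be Lebesgue measure on $B_{2R}$.

\begin{lem}\label{cut} For any $a,b>0$,
$$\limsup_{R\to\infty}R^{-4}\,\E\big[\W_2\big(\omega_R\xi+a{\sf m}_R,\ (\omega_R\xi)*{\sf p}_b+a{\sf m}_R\big)^2\big]\le\gamma(b).$$
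\end{lem}

\begin{proof} Let $\pi$ be $b$-admissible with finite cost $c$. Reflect it through the origin with probability $1/2$, and then take its conditional expectation given its first marginal $\xi$. This keeps the cost. So we may assume that $\pi$ is a translation covariant function of $\xi$ with mean displacement zero.

Let $\nu$ and $\nu^0=(\omega_R\xi)*{\sf p}_b$ be the second marginals of $\omega_R(x)\pi$ and $\omega_R(x)\pi^0$. Then $\E[\W_2(\omega_R\xi,\nu)^2]\le cR^4$. The squared distance in the statement is at most $8b\,\xi(\omega_R)$, and $R^{-4}\xi(\omega_R)$ is bounded in $L^2$. So it suffices to prove that
\begin{equation}\label{4a}R^{-2}\W_2(\nu+a{\sf m}_R,\nu^0+a{\sf m}_R)\to0\quad\text{in probability}.\end{equation}
The mass of $\nu$ or $\nu^0$ outside $B_{2R}$ comes from pairs with $|x-y|>R$ and $|y|\le2|x-y|$. Spreading it uniformly over $B_{2R}$ therefore has expected cost $o(R^4)$. Let $D$ be the density of $\nu-\nu^0$. By \eqref{Pey} on the ball and by scaling, \eqref{4a} follows if $RD(R\,\cdot)\to0$ in probability in the dual of $H^1(B_2)$.

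Write $\pi=\pi_y(\d x)\d y$ and $\pi^0=\pi_y^0(\d x)\d y$. Both kernels have mass $(\xi*{\sf p}_b)(y)$, which has all moments. Hence $D(y)=\int(\omega_R(x)-\omega_R(y))(\pi_y-\pi^0_y)(\d x)$, and Taylor's formula gives
$$RD(Ry)=\<\nn\omega(y),j(Ry)\>+O(e_R(Ry)),$$
where
\begin{align*}
j(y)&:=\int(x-y)(\pi_y-\pi_y^0)(\d x),\\
e_R(y)&:=\int|x-y|\Big(1\wedge\frac{|x-y|}R\Big)(\pi_y+\pi_y^0)(\d x).
\end{align*}
By H\"older's inequality and the finiteness of the cost, $\E\int_{B_2}|j(Ry)|^{3/2}\d y$ is bounded and $\E\int_{B_2}e_R(Ry)^{3/2}\d y\to0$. The field $j$ is stationary, ergodic and centered. So the ergodic theorem gives $\int F(y)j(Ry)\d y\to0$ in probability for each $F\in C_c(\R^4)$. Since $L^{3/2}(B_2)$ embeds compactly in the dual of $H^1(B_2)$, the proof is complete.
\end{proof}

The next proof combines subadditivity, as in \cite{MT}, with the averaging over translations used in \cite{HS,HW}.

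\begin{prp}\label{local} Fix $K,a>0$, and let $r=K/t$ and $\Gamma_K:=\int_M\gamma(K\e^{V(z)})\d z$. Then
$$\limsup_{t\to\infty}t\E^x[\W_2(\mu_t+a\mu,\mu_{t,r}+a\mu)^2]\le\Gamma_K\le\liminf_{t\to\infty}t\E^x[\W_2(\mu_t,\mu_{t,r})^2].$$
\end{prp}

\begin{proof} By Lemma \ref{Kac} with $n=1$, the expected $\mu_t$-mass of any ball of radius $t^{-1/2}$ is $O(t^{-2})$.

(a) Fix $R\ge1$ and a small $\epsilon>0$, and let $U=\{\rho_\pp>\epsilon\}$. For $z\in U$ let $\omega_z:=\omega_R(\ell(z)^{-1}\exp_z^{-1})$, and let $\mu^z$ be the restriction of $\mu$ to the ball of radius $2R\ell(z)$ around $z$. The function $\Omega_t:=\int_U\omega_z(R\ell(z))^{-4}\d z$ tends to $1_U$ a.e., and $c_t:=(1\vee\|\Omega_t\|_\infty)^{-1}\to1$. Also $a'\int_U\mu^z(R\ell(z))^{-4}\d z\le a\mu$ for some $a'>0$ independent of $R$ and of large $t$. By subadditivity of $\W_2^2$ and \eqref{heat},
\begin{align*}
t\W_2(\mu_t+a\mu,\mu_{t,r}+a\mu)^2\le{}&\int_U\frac{t\,\W_2\big(\omega_z\mu_t+a'\mu^z,(\omega_z\mu_t)P_r+a'\mu^z\big)^2}{(R\ell(z))^4}\d z\\
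&+CK\mu_t(1-c_t\Omega_t).
\end{align*}
The expectation of the last term tends to $CK\mu(M\setminus U)$.

For $z\ne x_\infty$, by \eqref{HK}, \eqref{HK2} and the convergence of $\xi_{t,z}$, the integrand converges in law to $R^{-4}$ times the squared distance in Lemma \ref{cut}, with parameters $a'$ and $b=K\e^{V(z)}$. It is at most $CKR^{-4}\xi_{t,z}(\omega_R)$. This bound has bounded second moments for each such $z$, and its mean is bounded uniformly in $z$. So the expected integral converges. Letting $R\to\infty$, by Lemma \ref{cut} and Fatou's lemma, and then $\epsilon\to0$, we get the first inequality.

(b) Let $\pi_t$ be a measurably chosen optimal coupling of $\mu_t$ and $\mu_{t,r}$. Its cost is $O(K/t)$. Let $U$ be a closed cube in an interior chart, and let $Z$ be uniform on $U$ in the coordinates and independent of the diffusion. Let $\tilde\pi_t$ be the image of $t^2\pi_t$, restricted to the chart, under $(x,y)\mapsto\sqrt t\,(x-Z,y-Z)$.

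Averaging over $Z$ shows that the marginals of $\tilde\pi_t$ have locally bounded means, so $(Z,\tilde\pi_t)$ is tight. It also shows that the expected rescaled mass of pairs with one end in a fixed ball and length above $n$ is $O(n^{-2})$, uniformly in $t$. Hence the marginals pass to the limit along any subsequence on which $(Z,\tilde\pi_t)$ converges in law, say to $(Z,\tilde\pi)$.

A shift of $Z$ by $O(t^{-1/2})$ changes its law by $o(1)$ in total variation. So, given $Z=z$, the law of $\tilde\pi$ is invariant under diagonal translations. Let ${\sf g}(z)$ be the matrix of the metric. Push $\tilde\pi$ forward by $(\e^{V(z)}{\sf g}(z))^{1/2}$ and multiply it by $\e^{V(z)}$. By the convergence of $\xi_{t,z}$, \eqref{HK} and \eqref{HK2}, the result is $K\e^{V(z)}$-admissible for a.e.\ $z$. Thus the cost of $\tilde\pi$ in the metric ${\sf g}(z)$, per unit coordinate volume, is at least $\gamma(K\e^{V(z)})\sqrt{\det{\sf g}(z)}$. By Fatou's lemma, for any neighborhood $U'$ of $U$,
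$$\int_U\gamma(K\e^{V(z)})\d z\le\liminf_{t\to\infty}t\,\E^x\int_{M\times U'}\rho^2\d\pi_t .$$
Summing over finitely many disjoint cubes which nearly exhaust $M$ gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}] We use Proposition \ref{red}, with $r=K/t$ and $K$ so large that $\hat\mu:=\mu_{\vp_r}\ge\mu/2$. By \eqref{Rint}, $\|\cR_{\psi_r}\|_{-1}\preceq\int_r^\infty\ell_s^{-1}\vv_s^2\d s\lesssim(Kt)^{-1/2}$. So \eqref{r3} and \eqref{Pey} give
\begin{equation}\label{4b}\W_2(\mu_{t,r},\hat\mu)\lesssim\|\mu_{t,r}-\hat\mu\|_{-1}\preceq(Kt)^{-1/2}.\end{equation}
Also $\|\mu_{t,1/t}-\mu_{t,r}\|_{-1}\le\int_{1/t}^r\mu(|\nn g_s|^2)^{1/2}\d s\preceq t^{-1/2}\log K$. With \eqref{heat} and \eqref{Pey}, this gives $w=\W_2(\mu_t,\hat\mu)\preceq t^{-1/2}\log K$.

Let $a>0$ be small. By convexity, the measure $(\mu_t+2a\hat\mu)/(1+2a)$ is within $\sqrt{2a}\,w$ of $\mu_t$. Adding the same measure to both marginals does not increase $\W_2$, and $2a\hat\mu\ge a\mu$. Hence
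$$(1-\sqrt{2a})w\le\W_2(\mu_t+2a\hat\mu,\hat\mu+2a\hat\mu)\le\W_2(\mu_t+a\mu,\mu_{t,r}+a\mu)+\W_2(\mu_{t,r},\hat\mu).$$
On the other hand, $w\ge\W_2(\mu_t,\mu_{t,r})-\W_2(\mu_{t,r},\hat\mu)$. Applying Proposition \ref{local} and \eqref{4b}, and letting $a\downarrow0$, we obtain
$$\limsup_{t\to\infty}\Big|\sqrt{t\E^x[w^2]}-\sqrt{\Gamma_K}\Big|\lesssim K^{-1/2}.$$
By \eqref{r2}, the integrals in \eqref{r1} are $O((Kt)^{-1})$. Consequently,
\begin{equation}\label{4c}
\limsup_{t\to\infty}\big|t\E^x[\W_2(\mu_t,\mu)^2]-S(K/t)-\Gamma_K\big|\lesssim K^{-1/8}(\log K)^2 .
\end{equation}

Weyl's law $\#\{i:\la_i\le\la\}\sim\frac{{\rm vol}(M)}{32\pi^2}\la^2$ implies
$$S(K/t)-\sum_{\la_i\le t}\frac2{\la_i^2}\to\frac{{\rm vol}(M)}{8\pi^2}\int_0^\infty\big(2\e^{-Kv}-\e^{-2Kv}-1_{\{v\le1\}}\big)\frac{\d v}v=\frac{{\rm vol}(M)}{8\pi^2}(c_0-\log K)$$
for a numerical constant $c_0$. Put $\tilde\gamma(b):=\gamma(b)+\frac{c_0-\log b}{8\pi^2}$. Then \eqref{4c} becomes
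$$\limsup_{t\to\infty}\bigg|t\E^x[\W_2(\mu_t,\mu)^2]-\sum_{\la_i\le t}\frac2{\la_i^2}-\int_M\Big(\tilde\gamma(K\e^V)+\frac V{8\pi^2}\Big)\d y\bigg|\lesssim K^{-1/8}(\log K)^2 .$$
Apply this first to $M=\R^4/\mathbb Z^4$ and $V=0$, with two values of $K$. By the Cauchy criterion,
$$c_*:=\lim_{b\to\infty}\tilde\gamma(b)$$
exists and is finite. For general $(M,V)$, letting $K\to\infty$ now proves the theorem.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AG} L. Ambrosio, F. Glaudo, \emph{Finer estimates on the 2-dimensional matching problem}, J. \'Ec. polytech. Math. 6 (2019).
\bibitem{AST} L. Ambrosio, F. Stra, D. Trevisan, \emph{A PDE approach to a 2-dimensional matching problem}, Probab. Theory Related Fields 173 (2019).
\bibitem{BCC} D. Benedetto, E. Caglioti, S. Caracciolo, M. D'Achille, G. Sicuro, A. Sportiello, \emph{Random assignment problems on $2d$ manifolds}, arXiv:2008.01462.
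\bibitem{CLPS} S. Caracciolo, C. Lucibello, G. Parisi, G. Sicuro, \emph{Scaling hypothesis for the Euclidean bipartite matching problem}, Phys. Rev. E 90 (2014).
\bibitem{CMS} D. Cordero-Erausquin, R. J. McCann, M. Schmuckenschl\"ager, \emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math. 146 (2001).
\bibitem{GHO} M. Goldman, M. Huesmann, F. Otto, \emph{Almost sharp rates of convergence for the average cost and displacement in the optimal matching problem}, arXiv:2312.07995.
\bibitem{HS} M. Huesmann, K.-T. Sturm, \emph{Optimal transport from Lebesgue to Poisson}, Ann. Probab. 41 (2013).
\bibitem{HW} M. Huesmann, A. Wachtel, \emph{Asymptotic transportation cost of the optimal matching subject to different boundary conditions}, arXiv:2611.17066.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
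\bibitem{MBNW} T. Manole, S. Balakrishnan, J. Niles-Weed, L. Wasserman, \emph{Plugin estimation of smooth optimal transport maps}, Ann. Statist. 52 (2024).
\bibitem{MT} M. Mariani, D. Trevisan, \emph{Wasserstein asymptotics for Brownian motion on the flat torus and Brownian interlacements}, arXiv:2307.10325.
\bibitem{Pe} R. Peyre, \emph{Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance}, ESAIM Control Optim. Calc. Var. 24 (2018).
\bibitem{Re} R. C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. 26 (1977).
\bibitem{TWZ} D. Trevisan, F.-Y. Wang, J.-X. Zhu, \emph{Wasserstein asymptotics for empirical measures of diffusions on four dimensional closed manifolds}, arXiv:2410.21981.
\bibitem{W14} F.-Y. Wang, \emph{Analysis for Diffusion Processes on Riemannian Manifolds}, World Scientific, 2014.
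\bibitem{Ws} F.-Y. Wang, \emph{Asymptotics in Wasserstein distance for empirical measures of Markov processes}, arXiv:2411.12996.
\bibitem{WWZ} F.-Y. Wang, B. Wu, J.-X. Zhu, \emph{Sharp $L^q$-convergence rate in $p$-Wasserstein distance for empirical measures of diffusion processes}, arXiv:2408.09116.
\bibitem{WZ} F.-Y. Wang, J.-X. Zhu, \emph{Limit theorems in Wasserstein distance for empirical measures of diffusion processes on Riemannian manifolds}, arXiv:1906.03422.
\end{thebibliography}
\end{document}
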